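\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Joint coboundaries and their ergodic sums]
{Joint coboundaries of commuting transformations\\ and the growth of their ergodic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A35, 37A30. Secondary: 37A05, 37A20, 11J13}
\keywords{commuting contractions, joint coboundaries, double coboundaries, rates of
convergence, uniform ergodicity, Riesz products}

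\begin{abstract}
Let $U$ and $V$ be induced by commuting measure preserving transformations of a standard
probability space, which need not be invertible or ergodic, nor act freely. We prove that there is
a joint coboundary $\psi=(I-U)f=(I-V)g$, with $f,g$ bounded, which is not a measurable double
coboundary, if and only if the points periodic for neither transformation have positive measure.
For continuous transformations $f$ and $g$ can be taken continuous. We also determine exactly how
large the sums of $\psi$ over $n\times n$ squares can be: on these points their modulus can be made
at least $n\ep_n$, outside sets of measure tending to zero, if and only if
$\sum_j\max_{2^j\le n<2^{j+1}}\ep_n^2<\infty$. The results extend to $d$ transformations.
For commuting mean ergodic contractions of a Banach space, all joint coboundaries are double
coboundaries if and only if the averages over squares tend to zero in operator norm on the closure
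of the double coboundaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a contraction of a Banach space $X$. The ergodic sums of a {\it coboundary}
$y\in(I-T)X$ telescope, so they are bounded. The converse is due to Gottschalk and Hedlund
\cite{GH} for continuous functions over a minimal homeomorphism, and to Browder \cite{Br} for
reflexive $X$. For general functions, Krengel \cite{Kr} showed that the ergodic theorem has no rate
of convergence, and Voln\'y \cite{Vo} showed that the normalized sums of a generic centered
function have arbitrary limit distributions along subsequences.

For commuting contractions $T$ and $S$, Cohen and Lin \cite{CL1,CL} considered the
{\it double coboundaries} $(I-T)(I-S)X$ and the {\it joint coboundaries} $(I-T)X\cap(I-S)X$.
In a reflexive space, $y$ is a double coboundary exactly when the sums
$$
\Sigma_ny:=\sum_{j=0}^{n-1}\sum_{k=0}^{n-1}T^jS^ky
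$$
are bounded \cite{CL1}. The two main results of \cite{CL} say that the two notions differ.
For an aperiodic $\Z^2$-action on a standard probability space, some joint coboundary in $L_2$ is
not a double coboundary in $L_2$ \cite[Theorem 3.6]{CL}. For two irrational rotations of the circle,
some joint coboundary in $C(\T)$ is not of the form $(I-T)(I-S)h$ with $h$ measurable
\cite[Corollary 4.6]{CL}. The first proof uses the maximal spectral type, and the second uses
Diophantine approximation and lacunary Fourier series.
\smallskip

A joint coboundary defines a cocycle of the action \cite[Proposition 1.1]{CL}, so several results on
cocycles are related to the problem. Guichardet \cite{Gu} showed that a unitary representation with
almost invariant vectors, but no invariant ones, has non-trivial first cohomology.
Aaronson and Weiss \cite{AW} constructed bounded measurable ergodic cocycles over ergodic
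$\Z^d$-actions. When the two transformations are invertible and each is ergodic, this yields a bounded
joint coboundary which is not a measurable double coboundary. They also constructed continuous
topologically transitive cocycles. Petkovi\'c \cite{Pe}, extending a theorem of Kocsard, proved
that for an action of a finitely generated group on a compact metric space the continuous
coboundaries form a closed space only when the action factors through a finite group. These two
topological results exclude continuous solutions, but not measurable ones. In the other direction,
H\"older cocycles over standard higher rank Anosov actions \cite{KaS}, and over the full
$\Z^2$-shift \cite{Sc}, are cohomologous to constants.
\smallskip

Our purpose is to find necessary and sufficient conditions for the two notions to differ,
and to determine how fast the sums of a joint coboundary can grow. We treat any number $d\ge2$ of
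operators, and describe the results here for $d=2$.
\smallskip

In Section 2 we prove a dichotomy for arbitrary commuting contractions of a Banach space.
Either every joint coboundary has bounded sums over rectangles, or the sums over $m\times n$
rectangles obey no common bound of order $o(\min(m,n))$. The first case occurs precisely when
$n^{-2}\Sigma_n\to0$ in operator norm on $\overline{(I-T)(I-S)X}$. For mean ergodic contractions
this decides whether all joint coboundaries are double coboundaries.
\smallskip

In Section 3 we consider commuting measure preserving transformations $\theta$ and $\tau$, with no
assumption of invertibility, ergodicity or freeness. For each $1\le p\le\infty$, the two notions
coincide in $L_p$ if and only if there is $N\ge1$ such that almost every point is fixed by $\theta^N$ or
by $\tau^N$.
\smallskip

In Section 4 we prove the main result, Theorem \ref{main}. Let $U$ and $V$ be the operators induced
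by $\theta$ and $\tau$, and let $\Omega_*$ be the set of points periodic for neither transformation.
{\it If $\P(\Omega_*)>0$, and the numbers $\ep_n\ge0$ satisfy
\begin{equation}\label{cond}
\sum_{j=0}^\infty\ \max_{2^j\le n<2^{j+1}}\ep_n^2<\infty,
\end{equation}
then there is $\psi=(I-U)f=(I-V)g$, with $f,g$ real and bounded (and continuous, when $\theta$ and
$\tau$ are), such that}
$$
\P\big(\Omega_*\cap\{|\Sigma_n\psi|<n\ep_n\}\big)\longrightarrow0 .
$$
If $n\ep_n\to\infty$, then $\psi$ is not a measurable double coboundary, so both theorems of
\cite{CL} quoted above are special cases. Neither hypothesis can be weakened. When $\P(\Omega_*)=0$,
every measurable joint coboundary is a measurable double coboundary. When (\ref{cond}) fails, no
joint coboundary in $L_1$ satisfies even $\liminf_n\P(|\Sigma_n\psi|\ge n\ep_n)>0$.
For example, growth $n/(\log n)^\gamma$ is possible if and only if $\gamma>\frac12$. A
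square-summability condition of the same kind appears in Tessera's work \cite{Te} on the compression
of cocycles in Hilbert space.
\smallskip

In Section 5 we observe that for two irrational rotations the joint coboundary of \cite{CL} can be
chosen of class $C^1$ if and only if the angles satisfy Littlewood's conjecture.

\section{A dichotomy for commuting contractions}

In this section $T_1,\dots,T_d$, $d\ge2$, are commuting contractions of a real or complex Banach
space $X$. Put $[d]=\{1,\dots,d\}$, $D_l=I-T_l$, $D_A=\prod_{l\in A}D_l$ for $A\subset[d]$, and
$D=D_{[d]}$. For $1\le k\le d$ define
$$
J_k(X):=\bigcap_{|A|=k}D_AX,\qquad J(X):=J_{d-1}(X).
$$
Thus $J_1(X)\supset\dots\supset J_d(X)=DX$. For $d=2$, $J(X)$ is the space of joint coboundaries and
$DX$ is the space of double coboundaries. We use the same notation for any invariant linear space
in place of $X$. We also write
$$
A_n(T)=\frac1n\sum_{j=0}^{n-1}T^j,\qquad M_n=\prod_{l=1}^dA_n(T_l),\qquad
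\Sigma_{\vec n}=\prod_{l=1}^d\sum_{j=0}^{n_l-1}T_l^j .
$$
Since $\Sigma_{\vec n}D=\prod_l(I-T_l^{n_l})$, the elements of $DX$ have bounded sums.

Let $Y$ be the closed invariant subspace of all $y$ with $A_n(T_l)y\to0$ for every $l$.
It contains $J_1(X)$, and each $D_l$ is injective on it. For $y\in Y$ the vectors
$\prod_l(I-A_n(T_l))y\in DX$ converge to $y$, so $Y=\overline{DX}$. We denote by $\|\cdot\|_Y$ the
norm of the restriction of an operator to $Y$.

If $y\in J(X)$, write $y=D_{[d]\setminus\{l\}}f_l$ for each $l$. Then
$$
\|\Sigma_{\vec n}y\|\le2^{d-1}n_l\,\|A_{n_l}(T_l)f_l\|\qquad(l\in[d]).
$$
Hence $\|\Sigma_{\vec n}y\|=O(\min\vec n)$, and for $y\in J(Y)$ it is $o(\min\vec n)$ as
$\min\vec n\to\infty$. When all the $T_l$ are mean ergodic, with $E_l=\lim_nA_n(T_l)$, the operator
$\prod_l(I-E_l)$ is a projection onto $Y$ which commutes with them. Applying it to the $f_l$ we
obtain that in this case
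\begin{equation}\label{JY}
J(X)=J(Y).
\end{equation}

\begin{lem}\label{idem}
If $\|M_n\|_Y=1$ for every $n$, then $\limsup_n\|M_n-M_n^2\|_Y>0$.
\end{lem}
\begin{proof}
All norms are taken on $Y$. Suppose the conclusion fails. Since $\|M_{n+1}-M_n\|\to0$, there is $N$
with $\|M_n-M_n^2\|\le\frac1{30}$ and $\|M_{n+1}-M_n\|\le\frac1{30}$ for $n\ge N$.
For these $n$ put $Q_n=M_N(I-M_n)$ and $q_n=\|Q_n\|$. The identity
$$
Q_n^2-Q_n=(M_N^2-M_N)(I-M_n)^2+M_N(M_n^2-M_n)
$$
gives $q_n\le q_n^2+\frac16$, so $q_n\notin[\frac13,\frac23]$. As $q_N\le\frac1{30}$ and
$|q_{n+1}-q_n|\le\frac1{30}$, we have $q_n<\frac13$ for all $n\ge N$. But $Q_n\to M_N$ strongly
on $Y$, so $\|M_N\|\le\frac13$, a contradiction.
\end{proof}

\begin{theo}\label{banach}
Let $T_1,\dots,T_d$ be commuting contractions of a Banach space $X$.

(i) If $\|M_N\|_Y<1$ for some $N$, then $\|M_n\|_Y\to0$, $J(Y)=DY$, and
$\sup_{\vec n}\|\Sigma_{\vec n}y\|<\infty$ for every $y\in J(X)$.

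(ii) Otherwise, for every positive sequence $\ep_m\to0$ there is $y\in J(Y)$ with
$$
\limsup_{\min\vec n\to\infty}\ \frac{\|\Sigma_{\vec n}y\|}{\ep_{\min\vec n}\,\min\vec n}=\infty .
$$
In particular, $J(X)\ne DX$.
\end{theo}
\begin{proof}
(i) Write $I-M_N=\sum_lD_lP_l$, with $P_l$ polynomials in $T_1,\dots,T_d$, and let $R$ be the inverse
of $I-M_N$ on $Y$; it commutes with the $T_l$. On $Y$ we have $M_n=R\sum_lP_lD_lM_n$, which has norm
$O(1/n)$. If $y=D_{[d]\setminus\{l\}}f_l$ for each $l$, then $(I-M_N)y=Dh$ with $h=\sum_lP_lf_l$.
Therefore $\|\Sigma_{\vec n}y\|=\|R\Sigma_{\vec n}Dh\|\le2^d\|R\|\,\|h\|$. If the $f_l$ are in $Y$,
so is $h$, and $y=DRh$.

(ii) By Lemma \ref{idem} there is $c>0$ such that for arbitrarily large $n$ some $h=M_nx$, with
$x\in Y$ and $\|x\|=1$, satisfies $\|(I-M_n)h\|>c$. Note that $\|D_lh\|\le2/n$ for all $l$. Since
$I-M_n$ is an average of operators $I-T_1^{u_1}\cdots T_d^{u_d}$ with $u_l<n$, there are $l$ and
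$m<n$ with $\|(I-T_l^m)h\|>c/d$. This forces $m>cn/(2d)$.

For $z\in Y$ and any $l'$ we have $\limsup_j\|(I-T_{l'}^j)z\|\ge\|z\|$, because the averages of these
vectors converge to $z$. We can therefore put $n_l=m$ and choose the other $n_{l'}\ge m$ successively,
so that $\|\Sigma_{\vec n}Dh\|>c/d$.

Let $Z\subset Y^d$ be the closed subspace of all $(f_l)$ for which $y=D_{[d]\setminus\{l\}}f_l$ does
not depend on $l$, with the norm $\max_l\|f_l\|$. The element $(nD_lh)_l$ of $Z$ has norm at most 2,
and for it $\|\Sigma_{\vec n}y\|>cm/d$. Hence the operators $(f_l)\mapsto\Sigma_{\vec n}y$ have norm
at least $\frac c{2d}\min\vec n$ along a sequence with $\min\vec n\to\infty$. The Banach--Steinhaus
theorem gives the required $y$. For $\ep_m=1/m$ this $y$ is not in $DX$.
\end{proof}

\begin{cor}\label{me}
If $T_1,\dots,T_d$ are commuting mean ergodic contractions, then $J(X)=DX$ if and only if
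$\|M_n\|_Y\to0$.
\end{cor}
\begin{proof} Combine Theorem \ref{banach} with (\ref{JY}). \end{proof}

{\bf Remark.} For two mean ergodic contractions with the same fixed points, it was shown in
\cite[Lemma 2.7]{CL} that uniform ergodicity of one of them is sufficient for $J(X)=DX$.
\medskip

{\bf Example.} {\it Without mean ergodicity, $\|M_n\|_Y\to0$ does not imply $J(X)=DX$.}

Let $E$ be the space of sequences with $\sum_{j\ge0}2^{-j}|a_j|<\infty$. The right shift $R$ has norm
$\frac12$ on $E$ and norm 1 on $\ell_1\subset E$. Let $X$ consist of the sequences $x=(x_n)_{n\ge1}$
which converge in $E$ to some $x_\infty\in\ell_1$, with norm
$\max\{\sup_n\|x_n\|_E,\|x_\infty\|_1\}$. Put $Tx=(Rx_n)$ and $Sx=((1-\frac1n)x_n)$.
The closed subspace $X_0=\{x:x_\infty=0\}$ contains $(I-S)X$, hence $Y$, and $T$ has norm $\frac12$
on it. Thus $\|M_n\|_Y\to0$. With $e_0$ the first unit vector, $y=(e_0/n)_n$ lies in
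$(I-S)X\subset X_0=(I-T)X_0$. But $y=(I-T)(I-S)x$ would give $(I-R)x_\infty=e_0$, which has no
solution in $\ell_1$.

\section{Joint coboundaries in $L_p$ and periodic points}

In this section and the next, $\theta_1,\dots,\theta_d$ are commuting Borel maps of a standard Borel
space $\Omega$ which preserve a probability $\P$. We apply the notation of Section 2 to the operators
$U_lf=f\circ\theta_l$. We write $\theta^u=\theta_1^{u_1}\cdots\theta_d^{u_d}$ for $u\in\N_0^d$,
$e_l$ for the unit vectors of $\Z^d$, and $L_0$ for the space of a.e. finite measurable functions.

For $x\in\Omega$, the set
$$
\Lambda(x):=\{u-u':\ u,u'\in\N_0^d,\ \theta^ux=\theta^{u'}x\}
$$
is a subgroup of $\Z^d$, and $\Lambda(\theta_lx)=\Lambda(x)$. Hence the sets
$\Omega_\Lambda=\{x:\Lambda(x)=\Lambda\}$ form a countable partition of $\Omega$ into invariant Borel
sets. Let $E$ be the set of fixed points of $\theta_l^N$. Then $Ne_l\in\Lambda(x)$ means that
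$x\in(\theta^u)^{-1}E$ for some $u$. Since $(\theta^u)^{-1}E$ contains $E$ and has the same measure,
\begin{equation}\label{per}
Ne_l\in\Lambda(x)\iff\theta_l^Nx=x\qquad\text{for a.e. }x.
\end{equation}
Let $\Omega_*$ be the union of those $\Omega_\Lambda$ for which $\Lambda$ contains no non-zero
multiple of any $e_l$. Up to a null set, {\it $\Omega_*$ is the set of points which are periodic for
none of $\theta_1,\dots,\theta_d$.} Finally, put
$\Lambda^\perp=\{\chi\in\T^d:\chi^u=1\text{ for all }u\in\Lambda\}$.

The following lemma takes the place of Rokhlin's lemma.

\begin{lem}\label{eigen}
If $\chi\in\Lambda^\perp$, then there are measurable $w_N:\Omega_\Lambda\to\T$ such that
$U_lw_N-\chi_lw_N\to0$ in measure on $\Omega_\Lambda$, for every $l$.
\end{lem}
\begin{proof}
Let $\xi$ be a rotation invariant Cauchy variable in $\mathbb C$, with characteristic function
$\e^{-|\zeta|}$. For independent copies $\xi_j$ and complex $c_j$, the sum $\sum c_j\xi_j$ is
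distributed as $(\sum|c_j|)\xi$.

Fix $N$. Choose a finite Borel partition of $\Omega_\Lambda$ such that, for $x$ outside a set of
measure less than $1/N$, distinct points among $\theta^ux$, $u\in[0,N]^d$, lie in distinct cells.
Call such $x$ good. Attach independent copies of $\xi$ to the cells, let $\xi(x)$ be the one attached
to the cell of $x$, and put
$$
G(x)=N^{-d}\sum_{u\in[0,N)^d}\chi^{-u}\xi(\theta^ux),\qquad w=G/|G|\quad(w=1\text{ where }G=0).
$$
Let $x$ be good. If $\theta^ux$ and $\theta^{u'}x$ are in the same cell, then $u-u'\in\Lambda$, so
their coefficients are equal. Hence $G(x)$ is distributed as $\xi$. In $G(\theta_lx)-\chi_lG(x)$ only
two faces of the cube remain, so it is distributed as $c\xi$ with $0\le c\le2/N$. Therefore
$$
|w(\theta_lx)-\chi_lw(x)|\le2\,|G(\theta_lx)-\chi_lG(x)|/|G(x)|
$$
tends to 0 in probability, uniformly in good $x$. By Fubini's theorem the expectation of
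$\sum_l\int_{\Omega_\Lambda}|U_lw-\chi_lw|\,d\P$ tends to 0. Let $w_N$ be a realization for which this
sum does not exceed its expectation.
\end{proof}

\begin{theo}\label{Lp}
Let $1\le p\le\infty$. Then $J(L_p)=DL_p$ if and only if there is $N\ge1$ such that almost every point
is fixed by at least one of $\theta_1^N,\dots,\theta_d^N$.

Moreover, if $\P(\Omega_*)=0$, then $J(L_0)=DL_0$.
\end{theo}
\begin{proof}
Let $\psi=D_{[d]\setminus\{l\}}f_l$ for each $l$, and suppose that $Ne_l\in\Lambda$. Write
$I-A_N(U_l)=D_lP_N(U_l)$ with $P_N$ a polynomial. Since $\psi$ is a coboundary of $U_l$, (\ref{per})
gives $A_N(U_l)\psi=0$ on $\Omega_\Lambda$. Hence
$$
\psi=D_lP_N(U_l)\psi=D\big(P_N(U_l)f_l\big)\quad\text{a.e. on }\Omega_\Lambda .
$$
When $\P(\Omega_*)=0$, these solutions together define a measurable solution on $\Omega$. It is in
$L_p$ if the $f_l$ are and one $N$ serves for all $\Lambda$. This proves the ``if'' part and the last
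assertion.

Assume now that there is no such $N$. Fix an integer $q>d^2$ and put $K=q^d$. There is $\Lambda$ with
$\P(\Omega_\Lambda)>0$ and $K!\,e_l\notin\Lambda$ for all $l$. By duality, the $l$-th coordinate takes
more than $K$ values on the group $\Lambda^\perp$. Divide $\T^d$ into $K$ cubes of side $2\pi/q$.
One of them contains two points of $\Lambda^\perp$ with different $l$-th coordinates. Their quotient
is $\e^{is^{(l)}}$ (coordinatewise), where $s^{(l)}\in\R^d$, $\|s^{(l)}\|_\infty\le2\pi/q$ and
$s^{(l)}_l\ne0$. The product of the coordinates of $s=\sum_lc_ls^{(l)}$ is a non-zero polynomial of
degree $d$ in $c$, so it does not vanish at some $c\in\{0,\dots,d\}^d$. We obtain
$\chi=\e^{is}\in\Lambda^\perp$ with $0<|1-\chi_l|\le2\pi d^2/q$ for all $l$.

Take $w_N$ from Lemma \ref{eigen}, extended by zero, and put
$w=\prod_lA_L(\bar\chi_lU_l)w_N$. Then $\|U_lw-\chi_lw\|_\infty\le2/L$, and
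$\|w\|_p\ge\|w\|_1\ge\frac12\P(\Omega_\Lambda)$ when $N=N(L)$ is large. Testing $M_n$ on $Dw\in Y$ and
letting $L\to\infty$, we get $\|M_n\|_Y\ge\prod_l|A_n(\chi_l)|$ in the complex $L_p$. Letting
$q\to\infty$ gives $\|M_n\|_Y=1$ for every $n$. By taking real and imaginary parts, $\|M_n\|_Y$ does
not tend to 0 in the real $L_p$ either. Theorem \ref{banach} yields $J(L_p)\ne DL_p$.
\end{proof}

\section{Growth of the ergodic sums of joint coboundaries}

In this section we determine the possible growth of the sums
$$
\Sigma_n^B:=\prod_{l\in B}\sum_{j=0}^{n-1}U_l^j,\qquad\Sigma_n:=\Sigma_n^{[d]},
$$
on the spaces $J_k$. We begin with the upper bounds. For them we may assume that the $\theta_l$ are
invertible, by passing to the natural extension of the action, which preserves all joint
distributions.

\begin{prop}\label{square}
If $\psi\in J_k(L_2)$ and $|B|>k\ge1$, then
$$
\sum_{j=0}^\infty\ \max_{2^j\le n<2^{j+1}}\big\|n^{k-|B|}\Sigma_n^B\psi\big\|_2^2<\infty .
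$$
\end{prop}
\begin{proof}
For $z\in\T^d$ put $\delta_l=|1-z_l|$. For $A\subset B$ with $|A|=k$ write $\psi=D_Af_A$; the spectral
measures satisfy $d\sigma_\psi=\prod_{l\in A}\delta_l^2\,d\sigma_{f_A}$. Partition $\T^d$ into Borel
sets $R_A$ such that on $R_A$ we have $\delta:=\max_{l\in A}\delta_l\le\min_{l\in B\setminus A}\delta_l$.
Put $\omega(t)=\min(t,1/t)$, $\omega(0)=0$. On $R_A$,
$$
\prod_{l\in A}|1-z_l^n|\prod_{l\in B\setminus A}|A_n(z_l)|\le
\min(2,n\delta)^k\min\Big(1,\frac2{n\delta}\Big)^{|B|-k}\le2^{k+1}\omega(n\delta).
$$
Hence $\|n^{k-|B|}\Sigma_n^B\psi\|_2^2\le4^{k+1}\sum_A\int_{R_A}\omega(n\delta)^2d\sigma_{f_A}$.
It remains to note that $\sum_j\max_{2^j\le n<2^{j+1}}\omega(n\delta)^2$ is bounded uniformly in
$\delta$.
\end{proof}

To pass from $L_2$ to $L_1$ we adapt to cocycles the Lipschitz truncation of Sobolev functions
(see \cite{AF}, \cite{Ha}).

\begin{prop}\label{trunc}
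Let the $\theta_l$ be invertible, $\psi\in J(L_1)$ and $\eta>0$. Then there is
$\psi'\in J(L_\infty)$ with $\P(\Sigma_n\psi\ne\Sigma_n\psi')\le\eta$ for every $n$.
\end{prop}
\begin{proof}
We may assume that $\psi$ is real. By (\ref{JY}), $\psi=D_{[d]\setminus\{l\}}f_l$ with real
$f_l\in Y$. Injectivity of the $D_l$ on $Y$ gives $D_{l'}f_l=D_lf_{l'}$. Hence there is a cocycle
$c(u+u',x)=c(u,x)+c(u',\theta^ux)$ on $\Z^d\times\Omega$ with $c(e_l,\cdot)=f_l$, and telescoping
gives
\begin{equation}\label{corners}
\Sigma_n\psi(x)=-\sum_{u\in\{0,1\}^d}(-1)^{u_1+\dots+u_d}c(nu,x).
\end{equation}
The function $f^*=\sup_{N\ge0}(2N+1)^{-d}\sum_{u\in[-N,N]^d}\sum_l|f_l|\circ\theta^u$ is finite a.e.,
by Wiener's maximal inequality. A locally Lipschitz function $H$ on $\R^d$ satisfies
$$
|H(y)-H(y')|\le C_d|y-y'|\big(\mathcal M|\nabla H|(y)+\mathcal M|\nabla H|(y')\big)
$$
for all $y,y'$, where $\mathcal M$ is the Hardy--Littlewood maximal operator (see \cite{Ha}).
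Apply this to the multilinear interpolation of $u\mapsto c(u,x)$, whose gradient on a unit cube is
bounded by the sum of the $|f_l(\theta^ux)|$ over $l$ and the vertices $u$. We get
$$
|c(u,x)-c(u',x)|\le C|u-u'|\big(f^*(\theta^ux)+f^*(\theta^{u'}x)\big).
$$
Choose $t$ such that $E=\{f^*\le t\}$ has $\P(E^c)\le2^{-d}\eta$, and put $K=2Ct$. On the invariant
set of points whose orbit meets $E$ define
$$
b(x)=\inf\{c(u,x)+K|u|:\ \theta^ux\in E\}.
$$
Since $c(\cdot,x)$ is $K$-Lipschitz on $\{u:\theta^ux\in E\}$, the function $b$ is finite, and it
vanishes on $E$. Also,
$c(u',x)+b(\theta^{u'}x)=\inf\{c(u,x)+K|u-u'|:\theta^ux\in E\}$ is $K$-Lipschitz in $u'$.
Thus the cocycle $c'(u,x)=c(u,x)+b(\theta^ux)-b(x)$, defined as 0 on the remaining orbits, satisfies
$|c'(e_l,\cdot)|\le K$. The function $\psi'=D_{[d]\setminus\{l\}}c'(e_l,\cdot)$ does not depend on
$l$, so it is in $J(L_\infty)$. By (\ref{corners}), $\Sigma_n\psi'(x)=\Sigma_n\psi(x)$ whenever the
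$2^d$ points $\theta^{nu}x$, $u\in\{0,1\}^d$, are in $E$.
\end{proof}

We turn to the lower bounds, and no longer assume invertibility.
\smallskip

{\bf Notation.} $\E$ denotes the space of bounded real Borel functions on $\Omega$. When $\Omega$ is a
Polish space and the $\theta_l$ are continuous, $\E$ may also be taken to be the space of bounded real
continuous functions. In both cases it has the supremum norm.

\begin{lem}\label{cut}
Fix $1\le\rho\le d$ and $K>0$. Let $g_\nu$ be uniformly bounded real measurable functions with
$\P(|D_Cg_\nu|>K)\to0$ whenever $|C|=\rho$. Then there are $h^\nu\in\E$ and $u_\nu\in\N_0^d$ such that
$h^\nu-g_\nu\circ\theta^{u_\nu}\to0$ in measure, and $\max_{|C|=\rho}\|D_Ch^\nu\|_\infty\le3K$ for
large $\nu$.
\end{lem}
\begin{proof}
Let $|g_\nu|\le R$. By Lusin's theorem we may assume $g_\nu\in\E$. Put
$\Delta=\max_{|C|=\rho}|D_Cg_\nu|$, and choose integers $L=L_\nu\to\infty$ with $L^d\,\P(\Delta>K)\to0$.
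Let $\kappa:[0,\infty)\to[0,1]$ be continuous, equal to 1 on $[0,K]$ and to 0 on $[2K,\infty)$. Define
$$
\phi=M_L\Big(\prod_{u\in[0,L]^d}\kappa(\Delta\circ\theta^u)\Big),\qquad
u_\nu=(L,\dots,L),\qquad h^\nu=\phi\cdot(g_\nu\circ\theta^{u_\nu}).
$$
Then $h^\nu\in\E$, $0\le\phi\le1$, and $\P(\phi\ne1)\le(2L)^d\,\P(\Delta>K)\to0$. Every term of the
average defining $\phi$ contains the factor $\kappa(\Delta\circ\theta^{u_\nu})$, so
$\phi\cdot(\Delta\circ\theta^{u_\nu})\le2K$. Since $\|D_l\phi\|_\infty\le1/L$, expanding $D_C$ gives
$$
\big|D_Ch^\nu-\phi\cdot(D_Cg_\nu)\circ\theta^{u_\nu}\big|\le2^ddR/L,
$$
which is at most $K$ for large $\nu$.
\end{proof}

\begin{theo}\label{main}
Let $\theta_1,\dots,\theta_d$ be commuting measure preserving transformations of a standard
probability space, with $\P(\Omega_*)>0$. Let $1\le k<d$, and let $(\ep_n)$ be any sequence of
non-negative numbers. Then the following are equivalent:

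(i) $\sum_j\max_{2^j\le n<2^{j+1}}\ep_n^2<\infty$.

(ii) There is $\psi\in J_k(\E)$ such that for every $B\subset[d]$ with $|B|>k$,
$$
\P\big(\Omega_*\cap\{|\Sigma_n^B\psi|<\ep_nn^{|B|-k}\}\big)\longrightarrow0 .
$$

(iii) There are $\psi\in J_k(L_2)$ and $B$ with $|B|>k$ such that
$\|\Sigma_n^B\psi\|_2\ge\ep_nn^{|B|-k}$ for all large $n$.
\smallskip

When $k=d-1$, in particular when $d=2$, they are also equivalent to:

(iv) There is $\psi\in J(L_1)$ with $\liminf_n\P(|\Sigma_n\psi|\ge n\ep_n)>0$.
\end{theo}
\begin{proof}
Clearly (ii) implies (iv), and it implies (iii) after multiplying $\psi$ by a constant.
Proposition \ref{square} shows that (iii) implies (i). If (iv) holds, then by Proposition \ref{trunc}
(iii) holds in the natural extension, and (i) follows again.

Assume (i). We first solve the problem for a rotation flow on an infinite torus, using the bounded
Riesz products of Salem and Zygmund \cite{SZ}. We then transfer the solution to $\Omega$, one block of
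frequencies at a time.
\smallskip

{\it Step 1. The model.} Let $\Lambda$ contain no non-zero multiple of any $e_l$. Then no $e_l$ is in
the real span of $\Lambda$, so there is $v\in\R^d$ orthogonal to $\Lambda$ with $0<|v_l|\le1$ for all
$l$. Fix such a vector for each of these $\Lambda$, and denote it by $v(x)$ for $x\in\Omega_\Lambda$.
For every real $s$,
\begin{equation}\label{line}
(\e^{isv_1(x)},\dots,\e^{isv_d(x)})\in\Lambda(x)^\perp\qquad(x\in\Omega_*).
\end{equation}
The isometry $U_1$ of $L_2$ has countably many eigenvalues, and $v$ takes countably many values. We can
therefore choose successively $t_j\in[2^{-j-1},2^{-j}]$, $j\ge1$, such that for every finitely
supported integer sequence $\mu\ne0$ and every $x\in\Omega_*$,
\begin{equation}\label{generic}
\e^{iv_1(x)\,\mu\cdot t}\ \text{ is not an eigenvalue of }U_1 .
\end{equation}
In particular $\mu\cdot t\ne0$. Let $G=\T^{\N}$, with Haar probability $\lambda$ and the flow
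$R_sz=(\e^{ist_j}z_j)_j$. For a polynomial $L$ in $U_1,\dots,U_d$ and $x\in\Omega_*$, let $L^x$ be the
operator on functions on $G$ obtained by replacing each $U_l$ by composition with $R_{v_l(x)}$.

Put $\ep_j^*=\max_{2^j\le n<2^{j+1}}\ep_n$. By (i) there are $c_j>0$ with $\sum c_j^2<\infty$ and
$\ep_j^*/c_j\to0$. Choose $1\le j_1<j_2<\cdots$ such that the blocks $I_r=[j_r,j_{r+1})$ satisfy
$\sum_{j\in I_r}c_j^2\le16^{-r}$, and define
$$
F_r(z)=2^{-r}\,\Im\prod_{j\in I_r}\big(1+i\,2^rc_j\,\Re z_j\big).
$$
This is a real trigonometric polynomial of mean zero, with frequencies in $\{0,\pm1\}^{I_r}$, and
$|F_r|\le2^{-r}\exp(4^{-r}/2)\le2^{1-r}$. For $j\in I_r$ the coefficient of $z_j$ is $c_j/2$. The other
frequencies $\mu$ with $\mu_j=1$ contribute
\begin{equation}\label{higher}
\sum|\hat F_r(\mu)|^2\le\frac{c_j^2}4\Big(\prod_{j'\in I_r}\big(1+\tfrac12\,4^rc_{j'}^2\big)-1\Big)
\le4^{-r-1}c_j^2 .
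\end{equation}
Put $\rho=d-k$ and $H_r(z)=\sum_{\mu\ne0}(i\mu\cdot t)^{-\rho}\hat F_r(\mu)z^\mu$. Then $H_r$ is real,
and its $\rho$-th derivative along the flow is $F_r$. Since $|v_l|\le1$,
\begin{equation}\label{DH}
\|D_C^xH_r\|_\infty\le2^{1-r}\qquad(|C|=\rho).
\end{equation}

We use the index $a=(n,B)$, where $n\ge2^{j_1}$ and $|B|>k$. Put $j(a)=\lfloor\log_2n\rfloor$, and
define $r(a)$ by $j(a)\in I_{r(a)}$. Let
$$
L_a=n^{k-|B|}\Sigma_n^BD,\qquad Z_{a,r}(x,z)=(L_a^xH_r)(z).
$$
For $A\subset B$ with $|A|=k$ we have
$L_a=\prod_{l\in A}(I-U_l^n)\prod_{l\in B\setminus A}A_n(U_l)\cdot D_{[d]\setminus A}$, so (\ref{DH})
gives $|Z_{a,r}|\le2^{k+1-r}$. We equip $\Omega_*\times G$ with the measure $\Q=\P\times\lambda$.
\smallskip

{\it Step 2. The sums in the model are rarely small.} We show that there are $\eta_j\to0$ such that for
every $a=(n,B)$, every $0\le r<r(a)$ and every real measurable $\varphi$ on $\Omega_*$,
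\begin{equation}\label{small}
\Q\Big(\big|\varphi(x)+\sum_{r'>r}Z_{a,r'}(x,z)\big|\le\ep_n\Big)<\eta_{j(a)} .
\end{equation}
Fix $x$ and put $j=j(a)$. The coefficients of $Z_{a,r'}(x,\cdot)$ are
$m(\mu\cdot t)\hat F_{r'}(\mu)$, where
$$
m(s)=n^{k-|B|}(is)^{k-d}\prod_{l\in B}(1-\e^{inv_ls})\prod_{l\notin B}(1-\e^{iv_ls}).
$$
Bounding $k$ factors of the first product by 2, and using $|1-\e^{iy}|\le|y|$ for all the other factors,
we get $|m|\le2^k$. On the other hand $\frac12\le nt_j\le2$, and $|1-\e^{iy}|\ge|y|/2$ for $|y|\le2$.
Hence
$$
|m(t_j)|\ge2^{-d}(nt_j)^k\prod_l|v_l(x)|\ge\gamma(x):=4^{-d}\prod_l|v_l(x)|>0 .
$$
The function in (\ref{small}) has the form $\alpha+2\Re(\beta z_j)$, where $\alpha$ (real) and $\beta$
do not depend on $z_j$. By (\ref{higher}),
$\int|\beta-m(t_j)c_j/2|^2d\lambda\le4^{k-r(a)-1}c_j^2$, and Chebyshev's inequality yields
$$
\lambda\big(|\beta|<\gamma(x)c_j/4\big)\le4^{k+1-r(a)}\gamma(x)^{-2}.
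$$
The real part of a uniform point of $\T$ lies in a given interval of length $\ell$ with probability at
most $\sqrt\ell$. So, given the other coordinates, $|\alpha+2\Re(\beta z_j)|\le\ep_n$ has probability
at most $\sqrt{\ep_j^*/|\beta|}$. Thus (\ref{small}) holds if for $j\in I_r$ we put
$$
\eta_j=\frac1j+\int_{\Omega_*}\min\Big\{1,\ \frac{4^{k+1-r}}{\gamma^2}
+2\sqrt{\frac{\ep_j^*}{\gamma c_j}}\ \Big\}\,d\P ,
$$
and $\eta_j\to0$ by dominated convergence.
\smallskip

{\it Step 3. Transfer to $\Omega$.} We construct inductively $h_r\in\E$ with
\begin{equation}\label{Dh}
\|D_Ch_r\|_\infty\le12\cdot2^{-r}\qquad(|C|=\rho),
\end{equation}
such that the functions $X_{a,r}=\sum_{r'\le r}L_ah_{r'}(x)+\sum_{r'>r}Z_{a,r'}(x,z)$ satisfy
\begin{equation}\label{ind}
\Q(|X_{a,r}|\le\ep_n)<\eta_{j(a)}\qquad\text{for every }a=(n,B).
\end{equation}
When $r<r(a)$, this inequality follows from (\ref{small}), whatever $h_1,\dots,h_r$ are. In particular
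(\ref{ind}) holds for $r=0$. Assume it for $r-1$. In choosing $h_r$ we need only consider the finitely
many $a$ with $r(a)\le r$.

By (\ref{line}) and Lemma \ref{eigen}, applied on each $\Omega_\Lambda\subset\Omega_*$ and for each
$j\in I_r$, there are measurable $W_\nu:\Omega_*\to\T^{I_r}$ such that
\begin{equation}\label{equiv}
W_\nu(\theta_lx)-R_{v_l(x)}W_\nu(x)\to0\quad\text{in measure on }\Omega_*,\qquad l\in[d].
\end{equation}
Put $g_\nu=H_r\circ W_\nu$ on $\Omega_*$ and $g_\nu=0$ elsewhere. Since $v$ and $\P$ are invariant,
(\ref{equiv}) implies that for every polynomial $L$ in $U_1,\dots,U_d$,
\begin{equation}\label{Lg}
Lg_\nu(x)-(L^xH_r)(W_\nu(x))\to0\quad\text{in measure on }\Omega_* .
\end{equation}
By (\ref{DH}) and (\ref{Lg}), Lemma \ref{cut} applies with $K=2^{2-r}$. It gives $u_\nu$, and functions
$h^\nu\in\E$ which satisfy (\ref{Dh}) for large $\nu$. Replace $W_\nu$ by $W_\nu\circ\theta^{u_\nu}$.
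Then (\ref{equiv}) still holds, and
\begin{equation}\label{Lh}
L_ah^\nu(x)-Z_{a,r}(x,W_\nu(x))\to0\quad\text{in measure on }\Omega_* .
\end{equation}

Let $0\ne\mu\in\Z^{I_r}$ and $\Omega_\Lambda\subset\Omega_*$. By (\ref{equiv}), any weak limit point
$w\in L_2$ of $1_{\Omega_\Lambda}W_\nu^\mu$ satisfies $U_1w=\e^{iv_1\mu\cdot t}w$, so $w=0$ by
(\ref{generic}). By density of the trigonometric polynomials, for $\Phi$ bounded measurable and
$\Psi\in C(\T^{I_r})$ we obtain
\begin{equation}\label{indep}
\int_{\Omega_\Lambda}\Phi\cdot\Psi(W_\nu)\,d\P\longrightarrow
\int_{\Omega_\Lambda}\Phi\,d\P\int\Psi\,d\lambda .
\end{equation}
The function $\Gamma=X_{a,r-1}-Z_{a,r}$ does not depend on the coordinates $z_j$, $j\in I_r$, while on
$\Omega_\Lambda\times G$ the function $Z_{a,r}$ depends only on them. For $s\in\R$ apply (\ref{indep})
with $\Phi(x)=\int\e^{is\Gamma(x,z)}d\lambda(z)$ and $\Psi=\e^{isZ_{a,r}}$, and sum over $\Lambda$.
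Together with (\ref{Lh}) this gives
$$
\int\e^{is(\Gamma+L_ah^\nu)}\,d\Q\longrightarrow\int\e^{isX_{a,r-1}}\,d\Q .
$$
Thus $\Gamma+L_ah^\nu$ converges in distribution to $X_{a,r-1}$. Since $[-\ep_n,\ep_n]$ is closed,
$$
\limsup_\nu\Q(|\Gamma+L_ah^\nu|\le\ep_n)\le\Q(|X_{a,r-1}|\le\ep_n)<\eta_{j(a)} .
$$
Hence $h_r=h^\nu$, with $\nu$ large enough, satisfies (\ref{Dh}) and (\ref{ind}).
\smallskip

{\it Step 4. Conclusion.} By (\ref{Dh}), the series $\psi=\sum_rDh_r$ and
$f_A=\sum_rD_{[d]\setminus A}h_r$, $|A|=k$, converge in $\E$. Since $\psi=D_Af_A$, we have
$\psi\in J_k(\E)$. For fixed $a=(n,B)$, the functions $X_{a,r}$ converge uniformly to
$n^{k-|B|}\Sigma_n^B\psi(x)$ as $r\to\infty$. By (\ref{ind}) and Fatou's lemma,
$$
\P\big(\Omega_*\cap\{|\Sigma_n^B\psi|<\ep_nn^{|B|-k}\}\big)\le\eta_{j(a)},
$$
which proves (ii).
\end{proof}

\begin{cor}\label{meas}
$J(\E)$ contains a function which is not in $DL_0$ if and only if $\P(\Omega_*)>0$. In that case, for
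each $1\le k<d$ there is $\psi\in J_k(\E)$ such that none of the equations $D_Bh=\psi$, $|B|>k$, has a
measurable solution.
\end{cor}
\begin{proof}
Necessity is in Theorem \ref{Lp}. If $\P(\Omega_*)>0$, take $\psi$ from Theorem \ref{main}(ii) with
$\ep_n=n^{-1/2}$. Then $|\Sigma_n^B\psi|\to\infty$ in measure on $\Omega_*$. But if $\psi=D_Bh$, then
$\Sigma_n^B\psi=\prod_{l\in B}(I-U_l^n)h$ is a sum of $2^{|B|}$ terms distributed as $\pm h$, so it is
bounded in probability.
\end{proof}

{\bf Remarks.} 1. For an aperiodic $\Z^2$-action, and for two irrational rotations, $\P(\Omega_*)=1$.
Hence the case $d=2$ of Corollary \ref{meas} contains Theorem 3.6, Theorem 4.5 and Corollary 4.6 of
\cite{CL}.

2. Along subsequences there is no restriction beyond $o(n)$. Given positive $\delta_n\to0$, put
$\ep_n=\sqrt{\delta_n}$ on a sparse sequence and $\ep_n=0$ elsewhere. Theorem \ref{main} yields
$\psi\in J(\E)$ with $\limsup_n|\Sigma_n\psi|/(n\delta_n)=\infty$ a.e. on $\Omega_*$.

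3. Continuity cannot in general be improved to H\"older continuity. On the full $\Z^2$-shift,
Schmidt's theorem \cite{Sc} (see \cite[\S4]{AW}) shows that a joint coboundary of H\"older functions is
a double coboundary.

4. The lower bound in (ii) cannot in general hold almost everywhere for all large $n$. Let $d=2$, let
$\theta_1=\theta_2$ be ergodic, and let $\psi=(I-U_1)f$ with $f$ real, bounded and centered. Put
$s_n=\sum_{j<n}U_1^jf$. Then $\Sigma_n\psi=2s_n-s_{2n}$ has bounded increments, so where
$|\Sigma_n\psi|\to\infty$ its sign is eventually constant. By the ergodic theorem
$s_n=\sum_{r\ge0}2^{-r-1}\Sigma_{2^rn}\psi$ a.e., so $|s_n|\to\infty$ at almost all such points.
By Atkinson's recurrence theorem \cite{At} they form a null set.

\section{Smooth joint coboundaries of irrational rotations}

In this section $T_\alpha$ denotes translation by $\alpha$ on $\R/\Z$, $e(x)=\e^{2\pi ix}$, and
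$\|x\|$ is the distance from $x$ to $\Z$. Littlewood's conjecture asserts that
\begin{equation}\label{lw}
\liminf_{q\to\infty}q\,\|q\alpha\|\,\|q\beta\|=0
\end{equation}
for all real $\alpha,\beta$. It is exactly what is needed to make the function $\psi$ of
Corollary \ref{meas} continuously differentiable for rotations.

\begin{prop}
Let $\alpha$ and $\beta$ be irrational. Then $T_\alpha$ and $T_\beta$ have a joint coboundary in
$C(\R/\Z)$ which is of class $C^1$ and is not a measurable double coboundary if and only if
{\rm(\ref{lw})} holds.
\end{prop}
\begin{proof}
If (\ref{lw}) fails and $\psi\in C^1$ has integral zero, then
$$
\frac{\hat\psi(q)}{(1-e(q\alpha))(1-e(q\beta))}=O(|q\hat\psi(q)|)\qquad(q\ne0)
$$
is square-summable, so $\psi$ is a double coboundary in $L_2$.

Assume (\ref{lw}). Given an integer $M$, take $q$ with $q\|q\alpha\|\|q\beta\|<M^{-7}$. Dirichlet's
theorem gives $1\le m\le M^2$ such that $q'=mq$ satisfies $\|q'\alpha\|,\|q'\beta\|\le1/M$, and then
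$q'\|q'\alpha\|\|q'\beta\|\le m^3M^{-7}\le1/M$. Hence there are $q_j$ with $q_{j+1}\ge2q_j$ and
$$
\sum_j\big(\|q_j\alpha\|+\|q_j\beta\|+q_j\|q_j\alpha\|\|q_j\beta\|\big)<\infty .
$$
The functions $f=\sum_j(1-e(q_j\beta))e(q_jx)$ and $g=\sum_j(1-e(q_j\alpha))e(q_jx)$ are continuous, and
$\psi=(I-T_\alpha)f=(I-T_\beta)g$ is $C^1$.

We finish with the argument of \cite[Corollary 4.6]{CL}. Suppose $\psi=(I-T_\alpha)(I-T_\beta)h$ with
$h$ measurable. By ergodicity $f-(I-T_\beta)h$ is constant. The constant is 0, since an integrable
function which is a measurable coboundary has integral zero \cite{An}. Herman \cite{He} proved that a
measurable solution of $(I-T_\beta)h=f$ is in $L_2$ when $f$ is continuous with lacunary Fourier
series. But then $\hat h(q_j)=1$ for all $j$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J. Aaronson and B. Weiss, {\it On the bounded cohomology of ergodic group actions},
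arXiv:1712.05196.

\bibitem{AF} E. Acerbi and N. Fusco, {\it Semicontinuity problems in the calculus of variations},
Arch. Rational Mech. Anal. 86 (1984).

\bibitem{An} D. V. Anosov, {\it On an additive functional homology equation connected with an ergodic
rotation of the circle}, Math. USSR Izv. 7 (1973).

\bibitem{At} G. Atkinson, {\it Recurrence of co-cycles and random walks}, J. London Math. Soc. (2)
13 (1976).

\bibitem{Br} F. Browder, {\it On the iteration of transformations in noncompact minimal dynamical
systems}, Proc. Amer. Math. Soc. 9 (1958).

\bibitem{CL1} G. Cohen and M. Lin, {\it Double coboundaries for commuting contractions}, Pure Appl.
Funct. Anal. 2 (2017).

\bibitem{CL} G. Cohen and M. Lin, {\it Joint and double coboundaries of commuting contractions},
arXiv:2001.06795.

\bibitem{GH} W. Gottschalk and G. Hedlund, {\it Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem{Gu} A. Guichardet, {\it Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math.
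96 (1972).

\bibitem{Ha} P. Haj\l asz, {\it Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996).

\bibitem{He} M. Herman, {\it $L^2$ regularity of measurable solutions of a finite-difference equation
of the circle}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem{KaS} A. Katok and R. Spatzier, {\it First cohomology of Anosov actions of higher rank abelian
groups and applications to rigidity}, Publ. Math. IH\'ES 79 (1994).

\bibitem{Kr} U. Krengel, {\it On the speed of convergence in the ergodic theorem}, Monatsh. Math.
86 (1978).

\bibitem{Pe} B. Petkovi\'c, {\it Classification of some cohomologically $C^0$-stable continuous group
actions on metric spaces}, arXiv:2607.11171.

\bibitem{SZ} R. Salem and A. Zygmund, {\it On a theorem of Banach}, Proc. Nat. Acad. Sci. USA
33 (1947).

\bibitem{Sc} K. Schmidt, {\it The cohomology of higher-dimensional shifts of finite type}, Pacific J.
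Math. 170 (1995).

\bibitem{Te} R. Tessera, {\it Asymptotic isoperimetry on groups and uniform embeddings into Banach
spaces}, Comment. Math. Helv. 86 (2011).

\bibitem{Vo} D. Voln\'y, {\it On limit theorems and category for dynamical systems}, Yokohama Math. J.
38 (1990).

\end{thebibliography}

\end{document}
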